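\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Diversity Embedded Streaming Codes for Burst and Isolated Erasures: Constructions and Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A diversity embedded streaming code (DE-SCo) runs at the capacity of a strong receiver and lets a weaker receiver decode the same stream later. Badr, Khisti and Martinian found the least delay of the weaker receiver when both channels erase only bursts. This paper treats channels that erase either a burst of length $B_i$ or any $N_i$ packets in a decoding window, with $B_2>B_1$. Let the strong receiver have delay $T_1$ and put $\rho=(T_1-N_1+1)/B_1$. We show that the least delay of the weaker receiver is
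$\max\{\ceil{\rho B_2}+B_1,\ \ceil{\rho B_2}+N_2-1,\ B_2+\rho B_1\}$
whenever $B_2-N_2\ge B_1-N_1$. Without this hypothesis the formula can fail, and we give bounds that meet when $B_1$ divides $N_2-N_1$. At rates of at least $1/2$ the formula extends to any number of receivers, and we obtain the multicast capacity when the receivers share one value of $N_i$.
\end{abstract}

\section{Introduction}
A streaming code encodes packets as they arrive and must deliver each of them by a deadline. For a channel that erases a burst of $B$ packets, the largest rate with delay $T\ge B$ is $T/(T+B)$~\cite{Martinian}. Real links also lose scattered packets. Badr et al.~\cite{Layered} therefore studied a channel that erases, in each window, either a burst of length $B$ or any $N$ packets. They bounded the rate by $(T-N+1)/(T-N+1+B)$, and Fong et al.~\cite{Fong} and Krishnan and Kumar~\cite{KK} showed that this bound is the capacity.

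These results concern one channel and one deadline. Badr, Khisti and Martinian~\cite{BKM} asked how soon a second receiver with a longer burst can decode, if the first receiver gives up neither rate nor delay. For a first receiver with parameters $(B,T)$ and a second burst of length $\alpha B$, with $\alpha\ge2$ an integer, their DE-SCo attains the least possible delay $\alpha T+B$. Non-integer $\alpha$ is covered in~\cite{JSAC,BLK}. Badr, Lui and Khisti~\cite{BLK} also found the capacity of multicast streaming codes (MU-SCo) for two burst channels whenever it is at least $1/2$, and in part of the remaining range.

Less is known about several deadlines in the presence of isolated erasures. Codes with two deadlines are proposed in~\cite{EMDS,DD}. Ramkumar, Vajha and Kumar~\cite{LRSC} found the best rate when a single erasure must be corrected by one deadline and $N$ arbitrary erasures by another. To our knowledge the optimal second delay has not been determined for the channels of~\cite{Layered}.

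We determine that delay for every strong receiver and every weaker receiver with $B_2-N_2\ge B_1-N_1$. This includes all pairs with $N_2\le N_1$. The result contains the main theorem of~\cite{BKM} and strengthens it in its own setting: with the same rate and the same delay $\alpha T+B$, the second receiver can also correct any $B+1$ erasures, and $B+2$ is impossible. We show that the hypothesis cannot be relaxed by one, and we treat any number of receivers at rates of at least $1/2$.

The converse refines the periodic erasure argument of~\cite{BKM,Layered}, whose entropy form is due to~\cite{BLK}. The construction does not superimpose single-user codes. It generates all parity checks by one recursion, and the order in which they are generated fixes the burst delays. The bookkeeping in this recursion is modelled on the algorithm of Beckermann and Labahn~\cite{BL} for matrix Pad\'e approximation, and ranks are certified by disjoint paths as in algebraic network coding~\cite{KM}. The main step shows that, on every erasure pattern, the code decodes no later than Martinian's information debt rule for random codes~\cite{Martinian} would with a fixed initial debt.

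\section{System Model}
All intervals are intervals of integers. The source packets $s[t]$, $t\ge0$, are independent and uniform on a finite alphabet. The transmitter sends $x[t]=f_t(s[0],\dots,s[t])$ from a finite alphabet $\mathcal X$. The maps $f_t$ may be nonlinear and may vary with time. The rate is $R=H(s[t])/\log|\mathcal X|$. We assume $0<R<1$ and write
\[
\rho=\frac{R}{1-R}.
\]

A receiver is a triple $(N,B,T)$ with $1\le N\le B\le T$. An erasure pattern is \emph{admissible} for it if, in every window of $T+1$ slots, the erased slots either number at most $N$, or are consecutive and number at most $B$. A code \emph{serves} the receiver if, for every admissible pattern and every $t$, the unerased packets among $x[0],\dots,x[t+T]$ determine $s[t]$. The condition $T\ge B$ is necessary for a positive rate.

\begin{definition}[Robust DE-SCo]
Fix a receiver $(N_1,B_1,T_1)$ and put $w=T_1-N_1+1$. Let $B_2>B_1$ and $1\le N_2\le B_2$. A robust DE-SCo with delay $T_2$ is a code of rate $w/(w+B_1)$ that serves both $(N_1,B_1,T_1)$ and $(N_2,B_2,T_2)$. The least $T_2$ for which one exists is denoted by $T_2^\star$.
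\end{definition}

The rate in this definition is the capacity of receiver 1, and it gives $\rho=w/B_1$. Our converses use only patterns that consist of one burst, or of at most $N_i$ erasures in total. The results therefore also hold if only these patterns are allowed. With $N_1=N_2=1$, that is the channel model of~\cite{BKM}.

\section{Example}
Take $(N_1,B_1,T_1)=(1,2,2)$ and $B_2=4$. The rate is $1/2$ and the least delay for the longer burst is $6$. In the DE-SCo of~\cite{BKM} for these parameters, $s[0]$ affects only $x[0]$, $x[2]$ and $x[6]$, so three erasures can destroy it.

Consider instead the binary code $x[t]=(s[t],p[t])$ with
\[
p[t]=s[t-2]+s[t-3]+s[t-4]+s[t-5].
\]
After the packets before time $0$ have been subtracted,
\[
s[0]=p[2]=s[1]+p[3]=s[4]+p[5]+p[6].
\]
The first expression corrects a burst of length $2$ with delay $2$, and the last corrects a burst of length $4$ with delay $6$. Moreover, $s[0]$ can be read from each of the four disjoint sets of slots $\{0\}$, $\{2\}$, $\{1,3\}$ and $\{4,5,6\}$. Thus any three erasures are corrected with delay $6$, and the code serves $(3,4,6)$.

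Table~\ref{tab} shows the general construction for the receivers $(2,3,7)$ and $(4,5,13)$. Both have capacity $2/3$, and one code serves them at that rate. It has one parity check in each round $d$. A check of level $t$ in round $d$ involves only $x[t],\dots,x[d]$, and each level has two \emph{fast} checks and one \emph{slow} check. Finishing the fast checks of levels below $3$ before round $7$ takes care of the first burst. Finishing those below $5$ before round $13$ takes care of the second. The slow checks lag behind, and this costs an initial debt of two symbols: $N$ arbitrary erasures are corrected with delay $d$ once $d+1\ge 3N+2$. This gives $d=7$ for $N=2$ and $d=13$ for $N=4$. These claims are special cases of Theorem~\ref{thm:blocks} below.

\begin{table}[h]
\centering
\caption{Order of the fast (F) and slow (S) checks for the blocks $[0,1)$, $[1,3)$, $[3,5)$ at rate $2/3$.}
\label{tab}
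\begin{tabular}{|l|ccc|cccccc|cccccc|}
\hline
Round&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
Type&F&F&S&F&F&F&F&S&S&F&F&F&F&S&S\\
Level&0&0&0&1&1&2&2&1&2&3&3&4&4&3&4\\\hline
\end{tabular}
\end{table}

\section{Construction of Robust DE-SCo}
\begin{thm}\label{thm:main}
Let $w=T_1-N_1+1$ and $\rho=w/B_1$, and put
\[
T^\circ=\max\{\ceil{\rho B_2}+B_1,\ \ceil{\rho B_2}+N_2-1,\ B_2+w\}.
\]
\begin{enumerate}
\item[(a)] If $B_2-N_2\ge B_1-N_1$, then $T_2^\star=T^\circ$.
\item[(b)] Otherwise, with $B'=N_2+B_1-N_1$,
\[
\max\{T^\circ,\ N_2-1+w\floor{B'/B_1}\}\le T_2^\star\le\max\{T^\circ,\ N_2-1+\ceil{wB'/B_1}\}.
\]
These bounds are equal if $B_1$ divides $N_2-N_1$.
\end{enumerate}
The upper bounds are attained by linear time-invariant codes of finite memory over every sufficiently large finite field.
\end{thm}

The third term of $T^\circ$ matters only at rates below $1/2$. For $(N_1,B_1,T_1)=(1,B,T)$ and $B_2=\alpha B$ with integer $\alpha\ge2$, part (a) reads
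\[
T_2^\star=\alpha T+\max\{B,N_2-1\}\qquad\text{for } N_2\le(\alpha-1)B+1.
\]
The case $N_2=1$ is~\cite[Theorem 1]{BKM}.

The hypothesis of (a) cannot be relaxed by one. Take any first receiver with $\rho\ge1$ and $N_1<B_1$, and let $N_2=N_1+B_1$ and $B_2=2B_1-1$. Then $B_2-N_2=B_1-N_1-1$, and (b) gives $T_2^\star=N_2-1+2w>T^\circ$.

\subsection{Converse}
Consider a code that serves at least one receiver. Normalize entropies so that $H(s[t])=R$ and $H(x[t])\le1$. Write $x[{<}t]$ for the packets before time $t$. By the \emph{mean} of a sequence we mean the limit of its Ces\`aro averages. The first $M$ channel packets are functions of $M$ source packets and determine all but a bounded number of them. Hence $h_t=H(x[t]\mid x[{<}t])$ has mean $R$.

Call a finite set $A$ of positive integers \emph{sufficient} if $H(x[t]\mid x[{<}t],x[t+A])$ has mean zero. Supersets of sufficient sets are sufficient, and the empty set is not.

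Suppose that the code serves $(N,B,T)$. A decoder that has recovered $s[0],\dots,s[t]$ can compute $x[t]$. So $[b,T]$ is sufficient for $1\le b\le B$, and so is every $A$ with $|[0,T]\setminus A|\le N$. Using the first fact when $b\ge N$ and the second when $b<N$, we get
\begin{equation}\label{eq:suff}
[b,b+v)\text{ is sufficient if }1\le b\le B\text{ and }v\ge T+1-\max\{b,N\}.
\end{equation}

\begin{lem}\label{lem:conv}
Let $v\ge0$ and suppose that $[b,b+v)$ is sufficient for all $1\le b\le B$. Then $v\ge\rho B$. If $v=\rho B$, then for $u\ge1$ and $A\subseteq[1,u)$ the set $A\cup[u+B,u+B+v)$ is sufficient only if $A$ is.
\end{lem}
\begin{proof}
Let $W_t=(x[t+B],\dots,x[t+B+v-1])$. By the chain rule and the hypothesis, $H(x[t],\dots,x[t+B-1]\mid x[{<}t],W_t)$ has mean zero. Adding $H(W_t\mid x[{<}t])$ to it gives $h_t+\dots+h_{t+B+v-1}$. Thus $H(W_t\mid x[{<}t])$ has mean $R(B+v)$. Since
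\[
0\le I(W_t;x[{<}t])\le v-H(W_t\mid x[{<}t]),
\]
we obtain $v\ge R(B+v)$, that is, $v\ge\rho B$. In the case of equality $I(W_t;x[{<}t])$ has mean zero. The second claim then follows from
\[
H(x[t]\mid x[{<}t],x[t+A])\le H(x[t]\mid x[{<}t],x[t+A],W_{t+u})+I(W_{t+u};x[{<}t+u]).\qedhere
\]
\end{proof}

Let a code serve receivers $(N_j,B_j,T_j)$ with $0=B_0<B_1<B_2<\cdots$, and put
\begin{equation}\label{eq:wj}
w_j=T_j-\max\{B_{j-1},N_j-1\}.
\end{equation}
By~\eqref{eq:suff}, $[b,b+w_j)$ is sufficient for $B_{j-1}<b\le B_j$. Lemma~\ref{lem:conv} therefore gives, for every $i$,
\begin{equation}\label{eq:chain}
\rho B_i\le\max_{j\le i}w_j.
\end{equation}

Now consider a robust DE-SCo. Here $w_1=w=\rho B_1<\rho B_2$, so~\eqref{eq:chain} forces $w_2\ge\ceil{\rho B_2}$. This gives the first two terms of $T^\circ$. The equality case of Lemma~\ref{lem:conv} applies with $B=B_1$ and $v=w$. Taking $A=\emptyset$ and $u=B_2-B_1$ shows that $[B_2,B_2+w)$ is not sufficient. Since $[B_2,T_2]$ is sufficient, $T_2\ge B_2+w$. Hence $T_2\ge T^\circ$.

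In case (b) we have $N_2>N_1$. Let $j=\floor{(N_2-N_1)/B_1}$, so that $j+1=\floor{B'/B_1}$. As $w-1<\rho B_1$, some interval $[b,b+w-1)$ with $1\le b\le B_1$ is not sufficient, and~\eqref{eq:suff} shows that $b\le N_1$. Append to this interval, $j$ times, a gap of $B_1$ slots followed by $w$ new elements. By Lemma~\ref{lem:conv} the resulting set $A$ is not sufficient. It has $(j+1)w-1$ elements, and it lies in $[0,|A|+N_2)$ because $b+jB_1\le N_2$. If $T_2<|A|+N_2$, then $|[0,T_2]\setminus A|\le N_2$, which would make $A$ sufficient. Thus $T_2\ge N_2-1+(j+1)w$. This proves the lower bounds.

\subsection{Achievability}
Fix any rate $R=k/n$ and put $m=n-k$, so that $\rho=k/m$. Partition the nonnegative integers into finite intervals $[L,B)$, called \emph{blocks}. For each block define
\begin{equation}\label{eq:tau}
\tau(L,B)=\begin{cases}\ceil{\rho B}+L,&\rho\ge1,\\ B+\ceil{\rho(L+1)}-1,&\rho<1,\end{cases}
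\qquad
\delta(L,B)=\ceil{\rho B}+B-1-\tau(L,B).
\end{equation}
Then $\delta\ge0$, and $\delta=0$ for a block with one element. For $N\ge1$ let $\Delta(N)$ be the largest $\delta(L,B)$ over the blocks with $L<N$.

\begin{thm}\label{thm:blocks}
For every partition, every $D\ge0$ and every sufficiently large finite field, there is a linear time-invariant code of rate $R$ and memory at most $D$ with the following property. Suppose that the source packets before time $a$ are known. Let $0\le d\le D$, and let $E$ be the set of $e\in[0,d]$ for which $x[a+e]$ is erased. Then $s[a]$ is determined by time $a+d$ if $0\notin E$, or if one of the following holds:
\begin{enumerate}
\item[(i)] $E\subseteq[0,B)$ and $d\ge\tau(L,B)$ for some block $[L,B)$;
\item[(ii)] $|E|\le N$ and $d+1\ge N+\rho\,(N+\Delta(N))$ for some $N\ge1$.
\end{enumerate}
\end{thm}

We first deduce the upper bounds in Theorem~\ref{thm:main}. As $L$ runs from $B_{i-1}$ to $B_i-1$, the value $\tau(L,B_i)$ rises in steps of $0$ or $1$ and ends at $\ceil{\rho B_i}+B_i-1$. So for $i=1,2$ we can choose $L_i\in[B_{i-1},B_i)$ with
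\[
\tau(L_i,B_i)=\max\{\tau(B_{i-1},B_i),\ \ceil{\rho B_i}+N_i-1\}.
\]
Then $\delta(L_i,B_i)\le B_i-N_i$. Take $[L_1,B_1)$ and $[L_2,B_2)$ as blocks, let every other block have one element, and take $D$ at least as large as both delays.

Each receiver decodes the source packets in order. For receiver 1 we have $\tau(0,B_1)=\max\{w,B_1\}\le T_1$, so $\tau(L_1,B_1)=T_1$. Also $\Delta(N_1)\le B_1-N_1$, because $L_2\ge N_1$. Hence (i) and (ii) cover its bursts and its isolated erasures with $d=T_1$.

For receiver 2, $\tau(B_1,B_2)$ equals $\ceil{\rho B_2}+B_1$ if $\rho\ge1$ and $B_2+w$ if $\rho<1$. So its bursts are corrected with delay $T^\circ$. Finally $N_2+\Delta(N_2)\le\max\{B_2,B'\}$, so its isolated erasures are corrected with delay $N_2-1+\ceil{\rho\max\{B_2,B'\}}$. In case (a) we have $B'\le B_2$. This proves Theorem~\ref{thm:main}.

The rest of this section proves Theorem~\ref{thm:blocks}.

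\subsection{The Code}
The $n$ coordinates of a packet are called \emph{lanes}. Lanes $0,\dots,k-1$ are \emph{fast} and the other $m$ are \emph{slow}. A \emph{schedule} is a sequence $J_0,J_1,\dots$ of sets of $m$ lanes in which every lane occurs infinitely often. Put
\[
\kappa_\ell(d)=|\{d'<d:\ell\in J_{d'}\}|.
\]
A pair $(d,\ell)$ with $\ell\in J_d$ is a \emph{check} of \emph{round} $d$ and \emph{level} $\kappa_\ell(d)$. It is fast or slow according to its lane. Let $\theta(t)$ be the first round that has a fast check of level $t$. Then $\theta$ is increasing and $\theta(t)\ge t$.

A schedule defines a layered graph. The \emph{ordinary} vertices of layer $d\ge0$ are the pairs $(\ell,t)$ with $t\ge\kappa_\ell(d)$. We call $t$ the time of the vertex. In addition, each check $(d,\ell)$ is a vertex $(\ell,\kappa_\ell(d))$ of layer $d+1$. An edge goes from an ordinary vertex $(\ell',t')$ of layer $d$ to a vertex $(\ell,t)$ of layer $d+1$ when
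\begin{equation}\label{eq:edge}
0\le t'-t\le\kappa_{\ell'}(d)-\kappa_\ell(d).
\end{equation}
No edge leaves a check.

\begin{lem}\label{lem:sched}
For every partition into blocks there is a schedule with the following properties.
\begin{enumerate}
\item[(S1)] For $d\ge1$ there is a bijection $\pi_d:J_d\to J_{d-1}$ with $\kappa_{\pi_d(\ell)}(d)\ge\kappa_\ell(d)$.
\item[(S2)] If $\ell\in J_d$ is slow and $\ell'\notin J_d$, then $\kappa_{\ell'}(d)\ge\kappa_\ell(d)$.
\item[(S3)] If $[L,B)$ is a block and $d=\tau(L,B)$, then $\kappa_\ell(d)\ge B$ for all $\ell\notin J_d$.
\item[(S4)] If $t$ lies in the block $[L,B)$, then rounds $0,\dots,\theta(t)$ contain all fast checks of level below $t$ and at least $m\max\{L,\ t-\delta(L,B)\}$ slow checks.
\item[(S5)] Let $t_1<\dots<t_r$ and $e_1<\dots<e_r$ satisfy $t_i\le e_i\le\theta(t_i)$. Then there are $kr$ vertex-disjoint paths such that each fast check of level $t_i$ is reached from a vertex of layer $0$ with time $e_i$.
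\end{enumerate}
\end{lem}

We prove the lemma in Section~\ref{sec:sched}. Given such a schedule, the code over a field $\F$ is built in three steps.

\subsubsection*{Parity checks}
For a finitely supported sequence $x:\mathbb Z\to\F^n$, put $y^0=x$ and, for $0\le d\le D$,
\begin{equation}\label{eq:rec}
y^{d+1}_\ell[t]=\sum_{\ell'}\ \sum_{j=0}^{\kappa_{\ell'}(d)-\kappa_\ell(d)}\xi_{d,\ell,\ell',j}[t]\;y^d_{\ell'}[t+j].
\end{equation}
The coefficients $\xi$ have period $D+1$ in $t$ and are otherwise independent variables. In round $d$, give the entry $(\ell,t)$ the \emph{span} $[t-\kappa_\ell(d),t]$. Then each output of~\eqref{eq:rec} combines the inputs whose spans contain its own. We require that, for each span, the square matrix from the inputs with that span to the outputs with that span be invertible.

Let $V_d^a$ be the space of finitely supported $y$ with $y_\ell[t]=0$ whenever $t<a+\kappa_\ell(d)$. We claim that
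\begin{equation}\label{eq:iff}
y^d\in V_d^a\iff y^{d+1}\in V_d^a.
\end{equation}
The forward implication is immediate. If $y^d\notin V_d^a$, take a maximal span among those that start before $a$ and carry a nonzero entry. By invertibility, some output with this span is nonzero. This proves~\eqref{eq:iff}. Since $V_{d+1}^a\subseteq V_d^a$, induction gives
\begin{equation}\label{eq:down}
y^{d+1}\in V_d^a\ \Longrightarrow\ y^{d'}\in V_{d'}^a\text{ for all }d'\le d.
\end{equation}
Define $\cC^a=\{x:y^{D+1}\in V_{D+1}^a\}$. Clearly $\cC^{a+1}\subseteq\cC^a$. By~\eqref{eq:iff} and~\eqref{eq:down}, $x\in\cC^a$ if and only if $x$ vanishes before time $a$ and
\begin{equation}\label{eq:checks}
y^{d+1}_\ell[a+\kappa_\ell(d)]=0\qquad(0\le d\le D,\ \ell\in J_d).
\end{equation}

Give the edge~\eqref{eq:edge} the weight $\xi_{d,\ell,\ell',t'-t}[a+t]$. Let $\mathbf M^a$ have a row for each check of round at most $D$ and a column for each vertex of layer $0$. Its entries are the sums, over paths, of the products of the weights. Suppose that $x$ vanishes before $a$, and place $x_\ell[a+t]$ at the vertex $(\ell,t)$ of layer $0$. As long as the earlier checks vanish, the graph computes the same values as~\eqref{eq:rec}. Hence the equations~\eqref{eq:checks} of rounds $0,\dots,d$ are equivalent to those given by the rows of $\mathbf M^a$ in these rounds.

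Along a path the time never increases. The quantity $t-\kappa_\ell(d)$, with $d$ the layer, falls by at most one per edge and equals $-1$ at a check. So a row of round $d$ involves only times in $[0,d]$. In particular we may discard the columns with time above $D$, and distinct edges that contribute to $\mathbf M^a$ carry distinct variables.

\subsubsection*{Choice of coefficients}
Multiply the determinants required for invertibility by all minors of $\mathbf M^0,\dots,\mathbf M^D$ that are nonzero polynomials over $\F$. The degree of this product is bounded independently of $\F$. If $\F$ is large enough, we can fix $\xi$ so that the product is nonzero. Every submatrix of every $\mathbf M^a$ then has the largest rank that any choice of $\xi$ gives it.

In particular, suppose that some checks are reached by vertex-disjoint paths from a set of columns. Then their rows, restricted to those columns, are independent. Indeed, weight $1$ on the paths and weight $0$ elsewhere produces a permutation submatrix.

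\subsubsection*{Encoder}
For $\ell\in J_d$ put $\ell_d=\ell$ and $\ell_{i-1}=\pi_i(\ell_i)$. By (S1), the vertex $(\ell_0,d)$ of layer $0$ and the vertices $(\ell_i,\kappa_{\ell_i}(i)+d-i)$ of layer $i+1$, for $0\le i\le d$, form a path to the check $(d,\ell)$. These $m$ paths are disjoint. So the rows of round $d$ have rank $m$ on the columns of time $d$.

The equations of round $0$ thus leave a $k$-dimensional space of values for $x[a]$. Each such value extends, one packet at a time, to an element of $\cC^a$ supported on $[a,a+D]$. Choose such elements $G_{a,1},\dots,G_{a,k}$ with independent values at time $a$, periodically in $a$. For $s[a]\in\F^k$, transmit
\[
x[t]=\sum_{a\ge0}\sum_{i=1}^k s_i[a]\,G_{a,i}[t].
\]
This code is causal and has rate $k/n$, memory at most $D$ and period $D+1$.

To obtain a time-invariant code, run the $D+1$ time shifts of this code in parallel. At each time, order the components of the source and channel packets by their current phase. The rate and the decoding guarantees do not change, so it suffices to analyze the periodic code.

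\subsection{Decoding}
Suppose that $s[a]$ is not determined by time $a+d$. Subtract two source sequences that agree before $a$, differ at $a$ and give the same observations. We may take them to vanish after $a+d$, so the resulting codeword lies in $\cC^a$. Truncate it after time $a+d$ and shift the origin to $a$. We obtain a sequence $c$ such that
\begin{equation}\label{eq:bad}
c\text{ is supported on }E,\qquad c[0]\ne0,\qquad c\text{ satisfies all checks of rounds }0,\dots,d.
\end{equation}
This is impossible if $0\notin E$. We show that it is also impossible under (i) or (ii).

Apply~\eqref{eq:rec} to $c$ and let $d'\le d$. Then $y^{d'+1}\in V^0_{d'}$. On the other hand $y^{d'+1}\notin V^1_{d'}$, by~\eqref{eq:down} and $c[0]\neq0$. Since the checks of round $d'$ vanish,
\begin{equation}\label{eq:witness}
y^{d'+1}_\ell[\kappa_\ell(d')]\ne0\quad\text{for some }\ell\notin J_{d'}.
\end{equation}

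\subsubsection*{Burst erasures}
Under (i), $c$ vanishes at all times $t\ge B$, and by~\eqref{eq:rec} so does every $y^{d'+1}$. For $d'=\tau(L,B)$ this contradicts~\eqref{eq:witness} and (S3).

\subsubsection*{Arbitrary erasures}
Assume (ii) and write $\Delta=\Delta(N)$. Then
\begin{equation}\label{eq:debt}
m(d+1)\ge n\,|E\cap[0,d]|+k\Delta.
\end{equation}
Replace $d$ by the least nonnegative integer that satisfies~\eqref{eq:debt}, and truncate $E$ and $c$ accordingly. Property~\eqref{eq:bad} still holds. Let $\mathbf M$ be the submatrix of $\mathbf M^a$ with the rows of rounds $0,\dots,d$ and the columns whose times lie in $E$. Since $\mathbf Mc=0$, its rank is less than $n|E|$. We shall find $n|E|$ independent rows.

\emph{Step 1: no slow row of $\mathbf M$ is a combination of the other rows.}
Consider a slow check of round $d'$. The nonzero entry in~\eqref{eq:witness} has a predecessor $v$ in layer $d'$ with a nonzero value. The span of $v$ contains $[0,\kappa_\ell(d')]$, and by (S2) this contains the span of the slow check. So an edge goes from $v$ to that check. Add $1$ to its weight. No edge leaves a check, so only this row of $\mathbf M$ changes. The new row does not annihilate $c$, and hence is not a combination of the other rows. If the old row were such a combination, the rank would have increased, contrary to the choice of $\xi$.

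\emph{Step 2: matching levels to erasures.}
Go through the levels $t$ with $\theta(t)\le d$ in increasing order. Match $t$ to the least unused element of $E\cap[t,\theta(t)]$, if there is one. The matched elements increase with $t$, since a smaller element taken later would already have been available. By (S5), the fast rows of $\mathbf M$ at matched levels are independent. By Step 1 they remain independent when all slow rows are added.

An element $e\in E$ has been used once level $e$ has been processed. So if $t$ is unmatched, every element of $E\cap[0,\theta(t)]$ was used by a level below $t$.

\emph{Step 3: counting.}
If at most $\Delta$ levels are unmatched, Step 2 gives at least $m(d+1)-k\Delta\ge n|E|$ independent rows.

Otherwise let $t$ be the $(\Delta+1)$-th unmatched level, let $[L,B)$ be its block, and put $r=|E\cap[0,\theta(t)]|$. Exactly $t-\Delta$ levels below $t$ are matched, so $r\le t-\Delta$. If $L\ge N$, then $r\le L$. If $L<N$, then $\Delta\ge\delta(L,B)$ and $r\le t-\delta(L,B)$. In both cases (S4) shows that rounds $0,\dots,\theta(t)$ contain at least $mr$ slow checks, as well as the $kt$ fast checks of level below $t$. Therefore
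\[
m(\theta(t)+1)\ge mr+kt\ge nr+k\Delta.
\]
By the minimality of $d$ we have $d=\theta(t)$, and so $r=|E|$. Step 2 now gives at least $mr+k(t-\Delta)\ge n|E|$ independent rows.

Both cases contradict the rank bound. Theorem~\ref{thm:blocks} follows once Lemma~\ref{lem:sched} is proved.

\subsection{The Schedules}\label{sec:sched}
\subsubsection*{Rates $R\ge1/2$}
Here $k\ge m$. We assign a lane $\ell_g$ and a level $\lambda_g$ to each integer $g\ge0$. For every block $[L,B)$ and every $t\in[L,B)$ there are two \emph{runs}:
\begin{itemize}
\item the fast numbers $g=mL+kt+i$ for $0\le i<k$, with $\lambda_g=t$ and $\ell_g=(g-mt)\bmod k$;
\item the slow numbers $g=kB+mt+i$ for $0\le i<m$, with $\lambda_g=t$ and $\ell_g=k+i$.
\end{itemize}
The runs of a block fill $[nL,nB)$, with the fast runs first. Each lane occurs once at each level, in increasing order of level.

Two occurrences of a lane are at least $m$ apart. This is clear for slow lanes and for different blocks. Successive occurrences of a fast lane within a block differ by a positive number congruent to $m$ modulo $k$, which is at least $m$. We may therefore put $J_d=\{\ell_g:\floor{g/m}=d\}$. The number $g$ then represents a check of round $\floor{g/m}$ and level $\lambda_g$.

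Every run has at least $m$ elements, and slow runs have exactly $m$. The order of the runs gives two facts.
\begin{enumerate}
\item[(H1)] If $g<g'\le g+m$, then $\lambda_{g'}\le\lambda_g+1$. Equality holds if $g$ is slow and $g'=g+m$.
\item[(H2)] No number before a fast $g$ has a level above $\lambda_g$. No number after a slow $g$ has a level below $\lambda_g$.
\end{enumerate}
By (H1), the map $\pi_d(\ell_g)=\ell_{g-m}$ satisfies (S1). The second half of (H2) gives (S2). For (S3), let $d=L+\ceil{\rho B}$. All fast numbers of the block are below $md$. The checks of a slow lane in the block occupy consecutive rounds, starting no later than $d$. So that lane either belongs to $J_d$ or has finished the block. For (S4), note that $\theta(t)=\floor{(mL+kt)/m}$. The numbers below $mL+kt$ are the fast checks of level below $t$ and $mL$ slow checks, and $t-\delta(L,B)\le L$.

It remains to prove (S5). Let $q$ be a fast number of level $t_i$, and put $e=e_i$ and $p=(q-me)\bmod k$. For $0\le d\le\floor{q/m}$, let $g$ be the number in round $d$ with $g\equiv q\pmod m$, and put $z=\lambda_g+(q-g)/m$. Then
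\begin{equation}\label{eq:lane}
\ell_g=(q-mz)\bmod k\quad\text{if $g$ is fast.}
\end{equation}
In layer $d+1$, the path of $q$ is \emph{moving} at $(\ell_g,z)$ if $z<e$, and \emph{resting} at $(p,e)$ if $z\ge e$. For $g=q$ this vertex is the check $q$ in either case. By (H1), $z$ does not decrease when $d$ decreases. For $d=0$ we have $z=\floor{q/m}\ge\theta(t_i)\ge e$. So the path rests in layer $1$, and we start it at $(p,e)$ in layer $0$.

\emph{All vertices before the last are ordinary.} A moving vertex with $g<q$ has $z\ge\lambda_g+1$. For a resting vertex, (H2) gives $\kappa_p(d)\le t_i+1$ for $d\le\floor{q/m}$. This suffices if $e>t_i$. If $e=t_i$, then $p=\ell_q$ and $\kappa_p(d)\le t_i$.

\emph{Successive vertices are joined by edges.} This is clear for two resting vertices, and follows from (S1) for two moving ones. Suppose that the path rests in layer $d$ and moves at $(\ell_g,z)$ in layer $d+1$. Then
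\[
z<e\le z+1+\lambda_{g-m}-\lambda_g.
\]
Thus $\lambda_g\le\lambda_{g-m}$, and $g-m$ is fast by (H1). If the second inequality is an equality, then $p=\ell_{g-m}$ by~\eqref{eq:lane}, and~\eqref{eq:edge} holds as in the moving case. Otherwise
\[
e-z\le\lambda_{g-m}-\lambda_g\le\kappa_p(d)-\kappa_{\ell_g}(d),
\]
because all fast checks of level below $\lambda_{g-m}$ precede $g-m$. Again~\eqref{eq:edge} holds.

\emph{The paths are disjoint.} A moving vertex determines $g$ and $z$, and hence $q$. A resting vertex determines $i$ and $q\bmod k$, and hence $q$. Suppose finally that the path of $q$ rests at $(p,e)$ while the path of $q'$ moves through the same vertex. Let $(g,z)$ and $(g',z')$ be their data in this layer, so that $z\ge e=z'$. The path of $q'$ starts at a time greater than $e$, so $q'>q$. The number $g'$ is fast, and~\eqref{eq:lane} gives $q'\equiv q\pmod k$. Therefore
\[
k\le q'-q\le(g'-g)-m(\lambda_{g'}-\lambda_g).
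\]
But $|g-g'|<m$. The right side is thus less than $m$, by (H2) if $g\le g'$ and by (H1) if $g>g'$. This contradicts $k\ge m$.

\subsubsection*{Rates $R<1/2$}
Here $k<m$. For a block $[L,B)$ put $\nu=\ceil{\rho(L+1)}-1$. This number is $0$ for the first block and does not decrease from block to block. Call the rounds $t+\nu$ with $t\in[L,B)$ \emph{active}, and call all other rounds \emph{idle}. An active round consists of all fast lanes and $m-k$ slow lanes. An idle round consists of all slow lanes. The slow lanes are used in cyclic order throughout, so slow check number $q\ge0$ has level $\floor{q/m}$.

For $t\in[L,B)$ we have $\theta(t)=t+\nu$. The number of slow checks in rounds $0,\dots,\theta(t)$ is
\[
m(t+\nu+1)-k(t+1).
\]
This is at least $mL$ for $t=L$, and it increases with $t$. It is also at least $m(t-\delta(L,B))$, since $\nu+1+\delta(L,B)=\ceil{\rho B}\ge\rho(t+1)$. This proves (S4), and also the first of the following two facts.
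\begin{enumerate}
\item[(L1)] In the first active round $d$ of $[L,B)$, every lane $\ell\notin J_d$ has $\kappa_\ell(d)\ge L$.
\item[(L2)] In an idle round $d$ between the previous block and $[L,B)$, fast lanes have $\kappa_\ell(d)=L$ and slow lanes have $\kappa_\ell(d)\le L$.
\end{enumerate}
For (L2), the slow checks up to the end of that round number at most $m(L+\nu)-kL<mL+k$. So their levels are at most $L$.

Property (S2) follows from the cyclic order in active rounds and from (L2) in idle rounds. The round $\tau(L,B)=B+\nu$ is either idle or the first active round of the next block. So (L1) and (L2), applied to that block, give (S3).

For (S1), suppose first that rounds $d-1$ and $d$ are both active. Let $\pi_d$ fix the fast lanes and send the lane of slow check $q$ to the lane of slow check $q-(m-k)$. These two checks differ in level by at most one, as required. In all other cases let $\pi_d$ fix $J_d\cap J_{d-1}$ and match the remaining lanes arbitrarily. The required inequality is then (L1) or (L2).

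For (S5), fix a fast lane $\ell$. Put $\ell(d)=\ell$ if $d$ is active. If $d$ is idle and $d^+$ is the next active round, put $\ell(d)=\pi_{d^+}(\ell)$. Then $\ell(d)\in J_d$, and distinct fast lanes give distinct lanes $\ell(d)$. By (L1) and (L2), $\kappa_{\ell(d-1)}(d)\ge\kappa_{\ell(d)}(d)$.

The path to the check of lane $\ell$ and level $t_i$ starts at $(\ell,e_i)$. If $e_i=t_i$, it stays at $(\ell,e_i)$ in every layer. If $e_i>t_i$, its vertex in layer $d+1$, for $0\le d\le\theta(t_i)$, is
\begin{equation}\label{eq:lowpath}
\bigl(\ell(d),\ \min\{e_i,\ \kappa_{\ell(d)}(d)+\theta(t_i)-d\}\bigr).
\end{equation}
This is $(\ell,e_i)$ for $d=0$ and the required check for $d=\theta(t_i)$. From $d-1$ to $d$, the second argument of the minimum falls by $\kappa_{\ell(d-1)}(d)-\kappa_{\ell(d)}(d)$, so~\eqref{eq:edge} holds. For $d<\theta(t_i)$ the vertex is ordinary, since (L2) gives $\kappa_{\ell(d)}(d+1)\le t_i+1\le e_i$.

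For fixed $\ell$ and $d$, the time in~\eqref{eq:lowpath} is strictly increasing in $i$. In an active round the paths with $e_i=t_i$ also obey~\eqref{eq:lowpath}. In an idle round they lie in fast lanes, while all other paths lie in slow lanes. So the paths are disjoint. This completes the proofs of Lemma~\ref{lem:sched} and Theorem~\ref{thm:blocks}.\hfill$\square$

\section{Optimal MU-SCo for Any Number of Receivers}
One code from Theorem~\ref{thm:blocks} can have a separate block for each of many receivers. At rates of at least $1/2$ this matches the converse~\eqref{eq:chain}.

\begin{thm}\label{thm:multi}
Consider receivers $(N_i,B_i,T_i)$, $1\le i\le K$, with $0=B_0<B_1<\dots<B_K$.
\begin{enumerate}
\item[(a)] Let $R\ge1/2$ be rational, and let $B_i-N_i$ be nondecreasing in $i$. Then one code of rate $R$ attains all the delays
\[
T_i^\star=\ceil{\rho B_i}+\max\{B_{i-1},N_i-1\}.
\]
No code of rate $R$ that attains $T_1^\star,\dots,T_{i-1}^\star$ has $T_i<T_i^\star$.
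\item[(b)] Let $T_1\le\dots\le T_K$, define $w_j$ by~\eqref{eq:wj}, and put
\[
\rho^+=\min_{1\le i\le K}\frac{\max_{j\le i}w_j}{B_i}.
\]
Every code that serves all the receivers has rate at most $\rho^+/(1+\rho^+)$. This rate is attained if $\rho^+\ge1$ and
\begin{equation}\label{eq:space}
T_i-T_{i-1}\ge(1+\rho^+)(N_i-N_{i-1})\qquad(2\le i\le K).
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
Put $L_j=\max\{B_{j-1},N_j-1\}$. Note that $L_j<N_i$ implies $j\le i$. In both parts, all blocks not named have one element.

(a) Use the blocks $[L_j,B_j)$. Then $\tau(L_i,B_i)=T_i^\star$ and $\Delta(N_i)\le\max_{j\le i}(B_j-N_j)=B_i-N_i$. So Theorem~\ref{thm:blocks} gives the stated delays. Conversely, if $T_j=T_j^\star$ for $j<i$, then $w_j=\ceil{\rho B_j}<\rho B_i$, because $\rho\ge1$. Hence~\eqref{eq:chain} forces $w_i\ge\ceil{\rho B_i}$.

(b) The upper bound is~\eqref{eq:chain}. To attain it, take $\rho=\rho^+$. Call $j$ a record if $w_j>w_{j'}$ for all $j'<j$. For a record $j$, let $j^*$ be the last index before the next record, or $K$ if there is none. Then $\rho B_{j^*}\le w_j$. Use the disjoint blocks $[L_j,B_{j^*})$, one for each record. Since $\tau(L_j,B_{j^*})\le w_j+L_j=T_j$, the bursts of receivers $j,\dots,j^*$ are corrected in time.

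For each $i$ there is a record $j\le i$ with $\Delta(N_i)\le B_{j^*}-L_j-1$. For this $j$,
\[
T_j+1\ge\rho B_{j^*}+L_j+1\ge(1+\rho)N_j+\rho\,\Delta(N_i).
\]
Adding~\eqref{eq:space} for the indices $j+1,\dots,i$ gives $T_i+1\ge(1+\rho)N_i+\rho\,\Delta(N_i)$. This is condition (ii) of Theorem~\ref{thm:blocks}.
\end{proof}

If all $N_i$ are equal, then~\eqref{eq:space} holds automatically. The two orderings also lose nothing in that case, since a receiver can be dropped if another has a burst at least as long and a delay at most as large. Part (b) then gives the multicast capacity whenever it is at least $1/2$. For $K=2$ and $N_1=N_2=1$, the condition $\rho^+\ge1$ says that $T_1\ge B_2$ or $T_2\ge B_1+B_2$, and we recover the large-delay capacity of~\cite{BLK}.

\section{Conclusion}
Diversity embedding is compatible with isolated erasures at both receivers. When $B_2-N_2\ge B_1-N_1$, the least second delay has a closed form at every rate, and at rates of at least $1/2$ the same rule applies to any number of receivers. The codes come from one family, indexed by a partition of the burst lengths into blocks, and they carry a decoding guarantee for every erasure pattern.

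Three questions are left open. When $B_2-N_2<B_1-N_1$ and $B_1$ does not divide $N_2-N_1$, the bounds of Theorem~\ref{thm:main}(b) may differ, by at most $w$. Theorem~\ref{thm:multi} does not give the multicast capacity below rate $1/2$ or without~\eqref{eq:space}. Finally, our coefficients are chosen generically in a large field, and we do not give explicit codes over small fields for general parameters.

\end{document}
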